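\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thrm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Empire maps and even embeddings]{Empire maps, even embeddings,\\ and splittings of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In~\cite{No1}, Noguchi gave a Heawood-type upper bound for the number of colours needed for an empire map on a closed surface when the dual graph has only faces of even length, and conjectured that the bound is sharp. Several families of cases were confirmed in~\cite{No1,No2}. We prove the conjecture for every closed surface, orientable or not, and every empire size $r\ge 2$.
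\end{abstract}

\maketitle
{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}
\label{intro}

Empire maps were introduced by Heawood~\cite{He}. The regions of such a map are grouped into empires of at most $r$ regions each, and all regions of one empire must get the same colour. Heawood bounded the number of colours in terms of $r$ and the Euler characteristic of the surface. For $r=1$, the sharpness of his bound is the subject of the Map Colour Theorem~\cite{Ri}. For results with $r\ge2$, see Jackson and Ringel~\cite{JR1,JR2}.

In~\cite{Hu}, Hutchinson found a much smaller bound for ordinary maps in which an even number of borders meet at every vertex. These maps are dual to \emph{even} embeddings of graphs, i.e.\ to embeddings with all faces of even length. The exact number of colours for every surface is given by the Even Map Colour Theorem of Liu, Lawrencenko, Chen, Ellingham, Hartsfield, Yang, Ye and Zha~\cite{L+}.

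The two settings were combined by Noguchi~\cite{No1}. He showed that on a closed surface $S$ of Euler characteristic $\chi$, an even empire map can be coloured with
$$
N(S,r)=\left\lfloor \frac{4r+1+\sqrt{(4r+1)^2-16\chi}}{2}\right\rfloor
$$
colours, and conjectured that for $r\ge 2$ this number cannot be lowered. He confirmed the conjecture for the surfaces of smallest genus and for some further families of pairs $(S,r)$, see~\cite{No1,No2}.

\medskip

Our goal is to prove Noguchi's conjecture in full.

\begin{thrm}[Theorem~\ref{main}]
Let $S$ be a closed surface, and let $r\ge2$. Then the largest chromatic number of an even $r$-pire graph on $S$ equals $N(S,r)$. It is attained by a graph with $N(S,r)$ mutually adjacent empires.
\end{thrm}

In contrast with the case $r=1$, there are no exceptional surfaces. The proof is constructive and does not use the previously known cases.

To prove the Main Theorem, we arrange the empires in pairs. The four edges between two pairs form a $4$-cycle, which we draw on a sphere of its own. The remaining edges are drawn on a few standard pieces. We then cut faces along diagonals and reglue them, which merges vertices of the same empire and keeps all face lengths. A balanced orientation of an auxiliary graph selects the regluings so that the surface becomes connected and every empire is left with exactly $r$ vertices (Lemma~\ref{assembly}).

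The regluing is a version of known constructions. It is the tube used by Craft~\cite{Cr} to obtain White's quadrangular embeddings of the compositions $G[\overline{K_2}]$, see~\cite{Wh}. Its twisted form appears in~\cite[Section 3]{L+}, and Hartsfield's related technique of adding handles along diagonals is discussed in~\cite[Section 2]{L+}. What we add is control over the number of vertices in each empire, together with the pieces that carry the remaining edges.

\medskip

Section~\ref{prelim} contains the definitions and the upper bound. In Section~\ref{operations}, we describe the operations on embeddings and reduce the Main Theorem to Propositions~\ref{exist} and~\ref{sphere}. The former is proved for an even number of empires in Section~\ref{even}, and for an odd number exceeding $4r+1$ in Section~\ref{odd}. Section~\ref{small} completes both propositions by treating the sphere, the torus and the Klein bottle. Section~\ref{further} gives a genus formula and an example.

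\section{Empires and even embeddings}
\label{prelim}

In this section, we fix the terminology and recall the upper bound.

\subsection{Empire graphs}

Surfaces are closed, and they are connected unless stated otherwise. An embedding of a graph is \emph{even} if every face is an open disc whose boundary walk has even length.

An \emph{even $r$-pire graph} on $S$ is a simple graph with an even embedding in $S$, together with a partition of its vertices into \emph{empires} of at most $r$ vertices each. Two empires are \emph{adjacent} if some edge has an end in each of them. The \emph{chromatic number} is the least number of colours needed to colour the empires so that adjacent ones get different colours.

From now on, $r\ge 2$. Note that $N(S,r)$ is the largest integer $n$ satisfying
\begin{equation}
\label{euler}
\binom n2\le 2\bigl(rn-\chi(S)\bigr).
\end{equation}
Thus $N(S,r)=4r$ if $\chi(S)>0$, and $N(S,r)\ge 4r+1$ if $\chi(S)\le0$.

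\begin{lemma}[\cite{No1}]
\label{upper}
The chromatic number of an even $r$-pire graph on $S$ is at most $N(S,r)$.
\end{lemma}

\begin{proof}
Consider a subgraph with $V$ vertices and $E\ge2$ edges, and let $F$ be the number of its complementary regions. The total boundary length of a region is a sum of face lengths minus twice the number of erased edges inside the region, so it is even. It exceeds $2$, since the subgraph is simple and has at least two edges. Hence $4F\le 2E$, and Euler's inequality $V-E+F\ge\chi(S)$ gives $E\le 2(V-\chi(S))$.

Let the chromatic number be $m\ge3$. A minimal set of empires requiring $m$ colours consists of $k\ge m$ empires, each adjacent to at least $m-1$ of the others. Therefore $k(m-1)/2\le 2(rk-\chi(S))$, i.e.\ $m-1\le 4r-4\chi(S)/k$. If $\chi(S)>0$, then $m\le4r$. Otherwise we may replace $k$ by $m$, which gives~\eqref{euler} with $n=m$.
\end{proof}

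\subsection{Splittings}

\begin{definition}
A \emph{splitting} of a simple graph $K$ is a graph $G$ with an even embedding in a possibly disconnected surface, together with a labelling of its vertices by vertices of $K$ that maps the edges of $G$ bijectively onto the edges of $K$. The vertices of $K$ are called \emph{empires}. The \emph{size} of an empire is the number of vertices of $G$ carrying its label.
\end{definition}

The graph $G$ is automatically simple. Thus a splitting of $K_n$ on $S$ with all sizes at most $r$ is an even $r$-pire graph of chromatic number $n$. We refer to vertices by their labels, and write a face as the cyclic sequence of its corners.

The \emph{excess} of a splitting with $V$ vertices, $E$ edges and $F$ faces is
$$
e=E-2F=\sum_{f}\left(\frac{|f|}2-2\right),
$$
where $|f|$ is the length of the face $f$. By Euler's formula, the Euler characteristic of the surface is
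\begin{equation}
\label{chi}
\chi=V-\frac{E+e}{2}.
\end{equation}

\subsection{Three small embeddings}
\label{three}

We will use the following standard even embeddings.
\begin{itemize}
\item The graph $K_5$ on the torus, with vertex set $\Z_5$ and faces
$$f_i=(i,\,i+1,\,i+3,\,i+2),\qquad i\in\Z_5.$$
Its excess is $0$.
\item The graph $K_4$ on the torus, obtained from the previous embedding by deleting a vertex. It has one quadrilateral and one octagonal face, so its excess is $2$.
\item The graph $K_4$ on the projective plane, whose faces are its three $4$-cycles. Its excess is $0$.
\end{itemize}

\section{Operations on splittings}
\label{operations}

In this section, we introduce the operations used later and reduce the Main Theorem to two existence statements.

\subsection{Insertions and splices}

Let $(x,a,y,b)$ be a quadrilateral face. The \emph{insertion} $v:(x,a,y,b)$ places a new vertex labelled $v$ in this face and makes it adjacent to $x$ and $y$. The face is replaced by $(x,a,y,v)$ and $(x,v,y,b)$. The surface and the excess do not change.

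\begin{definition}
Let $(x,a,y,b)$ and $(x,c,y,d)$ be two faces of a splitting, such that the four corners labelled $x$ or $y$ are four different vertices. Cut each face open along its diagonal $xy$, and glue the two resulting boundary circles so that $x$ is identified with $x$ and $y$ with $y$. We call this operation a \emph{splice}.
\end{definition}

A splice can be performed in two ways, which differ by a reflection of one boundary circle. The new faces are either $(x,a,y,c)$ and $(x,b,y,d)$, or $(x,a,y,d)$ and $(x,b,y,c)$. In both cases we get a splitting of the same graph with the same excess. The sizes of $x$ and $y$ drop by one, and all other faces are retained.

\begin{remark}
\label{ways}
If the two faces lie in different components, a splice forms their connected sum. If they lie in one orientable component, then one of the two ways keeps it orientable, and the other makes it non-orientable.
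\end{remark}

\subsection{Adding crosscaps and handles}

\begin{lemma}
\label{crosscap}
Suppose that a splitting on a connected surface $S$ has more than $j$ faces. Then the same labelled graph has an even embedding in $S$ with $j$ crosscaps added.
\end{lemma}

\begin{proof}
As long as there are at least two faces, some edge lies on two different faces. Put a crosscap on this edge, i.e.\ give its band a half-twist. The two faces merge into one disc whose length is the sum of their lengths. Repeat this $j$ times.
\end{proof}

\begin{lemma}
\label{handle}
Let $n\ge9$. Suppose that $K_n$ has a splitting on a connected orientable surface $S$, with excess at most $3$ and all sizes equal to $r$. Then for every integer $0\le j\le n/4$, it has a splitting with all sizes at most $r$ on $S$ with $j$ handles added.
\end{lemma}

\begin{proof}
Suppose that two different vertices of one empire have corners in two different faces. Attach a handle between these faces, run an edge over it between the two corners, and contract this edge. The two faces merge into one disc whose length is the sum of their lengths. We obtain a splitting of $K_n$ whose excess is larger by $2$.

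We do this $j$ times, using a new empire each time. Before each step the excess is at most $3+2(j-1)\le n/2+1$. Since all faces have length at least $4$, each of them has length at most $n+6$. Consecutive corners of a face have different labels, so a face contains at most $(n+6)/2<n-1$ corners of one empire. An empire has $n-1$ corners in total, and thus they do not all lie in one face. An empire not yet used has $r\ge 2$ vertices, so two of its corners lie at different vertices and in different faces, as required.
\end{proof}

\subsection{Sharpness of the bound}

We can now state the main result.

\begin{theorem}
\label{main}
For every closed surface $S$ and every $r\ge2$, the complete graph on $N(S,r)$ vertices has a splitting on $S$ with all sizes at most $r$. In particular, the largest chromatic number of an even $r$-pire graph on $S$ is $N(S,r)$.
\end{theorem}

It follows from the next two statements, which are proved in Sections~\ref{even}--\ref{small}.

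\begin{prop}
\label{exist}
Let $n\ge4r+1$. Then $K_n$ has a splitting with all sizes equal to $r$
\begin{itemize}
\item[(a)] on a connected orientable surface, with excess at most $3$;
\item[(b)] on a connected non-orientable surface, with excess at most $1$.
\end{itemize}
\end{prop}

\begin{prop}
\label{sphere}
The graph $K_{4r}$ has a splitting on the sphere with all sizes at most $r$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{upper}, it suffices to construct the splitting. Put $n=N(S,r)$.

For the sphere we use Proposition~\ref{sphere}. That splitting has more edges than vertices, so it has at least two faces. Lemma~\ref{crosscap} then gives a splitting on the projective plane.

Let $\chi(S)\le0$, so that $n\ge4r+1\ge9$. Take the splitting from Proposition~\ref{exist} whose surface $S_0$ has the same orientability as $S$. By~\eqref{chi},
$$
\chi(S_0)=rn-\frac{n(n-1)}4-\frac e2 .
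$$
The bounds on $e$ show that $\chi(S_0)$ is the largest even integer not exceeding $rn-n(n-1)/4$ in case (a), and the largest integer not exceeding it in case (b). Hence~\eqref{euler} implies $\chi(S)\le\chi(S_0)$. On the other hand, \eqref{euler} fails for $n+1$, so $\chi(S)>r(n+1)-n(n+1)/4$. Therefore
$$
0\le\chi(S_0)-\chi(S)<\frac n2 .
$$

If $S$ is orientable, it is obtained from $S_0$ by adding fewer than $n/4$ handles, and Lemma~\ref{handle} applies. Otherwise it is obtained by adding fewer than $n/2$ crosscaps. The splitting has $\bigl(\binom n2-e\bigr)/2>n/2$ faces, so Lemma~\ref{crosscap} applies.
\end{proof}

\section{Splittings with an even number of empires}
\label{even}

In this section, we prove Proposition~\ref{exist} for even $n$. We first explain how to complete a splitting of a subgraph of $K_n$ to a splitting of $K_n$ (Section~\ref{core}). This part applies to all $n$. We then construct the small pieces from which we start (Section~\ref{blocks}).

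\subsection{Completing a core}
\label{core}

Suppose that some of the empires of $K_n$ are arranged in disjoint \emph{pairs}. We write $X=\{x,x'\}$, $Y=\{y,y'\}$, and so on. An \emph{$X$-port} is a quadrilateral face with two opposite corners labelled $x$ and $x'$. These two vertices are its \emph{poles}.

\begin{definition}
Let $Q$ be a graph whose vertices are the pairs. Remove from $K_n$ the four edges between $X$ and $Y$ for every edge $XY$ of $Q$. A \emph{core} is a splitting of the remaining graph, together with a collection of chosen ports, such that:
\begin{itemize}
\item the chosen ports are different faces, and no two of them have a common pole;
\item for every pair $X$, both of its empires have the same number $\ell(X)\in\{0,1\}$ of vertices that are not poles of chosen ports;
\item every unpaired empire has size $r$.
\end{itemize}
\end{definition}

For every edge $XY$ of $Q$, draw the cycle $(x,y,x',y')$ on a separate sphere. Choose one of its two faces as an $X$-port and the other as a $Y$-port. We call this sphere the \emph{square} of $XY$. The core and the squares together form a splitting of $K_n$, with the same excess as the core.

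Now orient some of the edges of $Q$, and denote by $d^-(X)$ the number of edges directed towards $X$. For each pair $X$, consider all chosen $X$-ports except those on the squares of edges directed towards $X$. Splice these ports together one after another, using either of the two new faces as the port for the next splice. We call the result a \emph{completion} of the core.

To describe a completion, define a graph $\Gamma$ whose vertices are the pairs and the components of the core. Its edges are the unoriented edges of $Q$ and, for every chosen $X$-port in the core, an edge from $X$ to the component containing that port.

\begin{lemma}
\label{completion}
Suppose that $\Gamma$ is connected. Then the completion is connected, it has the same excess as the core, and both empires of a pair $X$ have size $\ell(X)+d^-(X)+1$. Moreover:
\begin{itemize}
\item[(a)] if the core is orientable, the completion can be made orientable;
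\item[(b)] if the core is non-orientable or $\Gamma$ has a cycle, the completion can be made non-orientable;
\item[(c)] if $\Gamma$ is a tree and all components of the core are spheres, the completion is a sphere.
\end{itemize}
\end{lemma}

\begin{proof}
Every pair $X$ is incident to an edge of $\Gamma$, so the set of $X$-ports being spliced is non-empty. Their poles merge into one vertex $x$ and one vertex $x'$. Each of the two empires has $\ell(X)+d^-(X)$ further vertices, which are untouched. Splices preserve the excess.

Consider the graph with a vertex for each pair, each square and each component of the core, and with an edge for each port being spliced. It is obtained from $\Gamma$ by subdividing the unoriented edges of $Q$ and attaching a leaf for every oriented edge. Thus it is connected, and so is the completion. It has a cycle exactly when $\Gamma$ does, and this happens exactly when some splice is performed within one component. Statements (a)--(c) now follow from Remark~\ref{ways}.
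\end{proof}

Every graph has a \emph{balanced} orientation, in which the indegree and the outdegree of each vertex differ by at most one. To obtain it, connect a new vertex to all vertices of odd degree and follow an Euler tour in each component.

We call a set $F$ of edges of $Q$ \emph{connecting} if $\Gamma$ is connected when $F$ is the set of unoriented edges.

\begin{lemma}
\label{assembly}
Let $F$ be a connecting set. Suppose that
\begin{equation}
\label{degree}
\deg_{Q-F}X\ge 2\bigl(r-1-\ell(X)\bigr)
\end{equation}
for every pair $X$, with at most one exception, for which the left-hand side is smaller than the right-hand side by one. Then there is a connected completion with all sizes equal to $r$, which is orientable if and only if the core is.

If there is no exception and~\eqref{degree} is strict for some pair, then there is a non-orientable connected completion with all sizes equal to $r$.
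\end{lemma}

\begin{proof}
Take a balanced orientation of $Q-F$. If there is an exceptional pair, we may assume that its indegree exceeds its outdegree, reversing all edges if necessary. Then every pair $X$ has at least $r-1-\ell(X)$ incoming edges. Keep the orientation on exactly that many of them, and leave all other edges of $Q$ unoriented. The first statement follows from Lemma~\ref{completion}.

For the second statement, use the reversal instead to give at least $r-\ell(X)$ incoming edges to a pair $X$ for which~\eqref{degree} is strict. Then some edge outside $F$ is left unoriented. It closes a cycle in $\Gamma$, so Lemma~\ref{completion}(b) applies.
\end{proof}

\subsection{Blocks}
\label{blocks}

The squares do not contain the edges $xx'$ inside the pairs. We draw these edges on \emph{blocks} of three kinds.

\smallskip
\noindent\emph{The $4$-block on pairs $A,B,C,D$.} Take the cube with top face $(a,b,c,d)$, bottom face $(a',b',c',d')$, and vertical edges $aa',bb',cc',dd'$. Perform the insertions
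$$
b':(a,b,c,d),\quad d':(a,b',c,d),\quad b:(a',b',c',d'),\quad d:(a',b,c',d').
$$
The result is a sphere of excess $0$. It carries the four edges inside the pairs, and all edges between $A\cup C$ and $B\cup D$. We choose the $B$-port $(a,b,c,b')$ and the $D$-port $(a,d',c,d)$.

\smallskip
\noindent\emph{The $3$-block on pairs $A,B,C$.} Take the cube with top face $(a,b,a',c)$ and bottom face $(a',b',a,c')$, where vertical edges connect corners in the same position. Two vertical edges are labelled $aa'$; delete one of them. The result is a sphere with one hexagonal face, so its excess is $1$. It carries the three edges inside the pairs, and all edges between $A$ and $B\cup C$. We choose the top face as an $A$-port.

\smallskip
\noindent\emph{The $2$-block on pairs $A,B$.} Take $K_4$ on the torus (excess $2$) or on the projective plane (excess $0$). Label its vertices so that some face is $(a,b,a',b')$, and choose this face as an $A$-port.

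\smallskip

The following properties can be read off from the construction.
\begin{itemize}
\item[(B1)] Every block is connected and has a chosen port.
\item[(B2)] Every empire of a block has exactly one vertex in it that is not a pole. The only exception is the pair $A$ of a $2$-block, whose empires have none.
\item[(B3)] A block carries the edges from any given pair to at most two other pairs. For a $2$-block, it is one other pair.
\end{itemize}

\begin{lemma}
\label{partition}
Any set of at least two pairs can be distributed among blocks, at most one of which is a $2$-block, in either of the following ways:
\begin{itemize}
\item[(a)] all blocks are orientable, and the total excess is at most $3$;
\item[(b)] the $2$-block, if present, is a projective plane, and the total excess is at most $1$.
\end{itemize}
\end{lemma}

\begin{proof}
According as the number of pairs is $0$, $1$, $2$ or $3$ modulo $4$, take no small block, a $2$-block and a $3$-block, a $2$-block, or a $3$-block. Put the remaining pairs into $4$-blocks. Use the toroidal $2$-block in (a) and the projective one in (b).
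\end{proof}

\subsection{Proof of Proposition~\ref{exist} for even $n$}

Let $n=2s$, so that $s\ge2r+1\ge5$. Arrange all empires in $s$ pairs, and let the core consist of the blocks from the corresponding part of Lemma~\ref{partition}.

By (B3), the minimum degree of $Q$ is at least $s-3\ge(s-1)/2$. By Dirac's theorem~\cite{Di}, a graph on $s$ vertices with minimum degree at least $(s-1)/2$ has a Hamiltonian path. Let $F$ be the edge set of such a path in $Q$. It is connecting by (B1).

A pair with $\ell=1$ has degree at least $s-5\ge 2r-4$ in $Q-F$, so it satisfies~\eqref{degree}. By (B2), the only other possibility is the pair $A$ of the $2$-block. Its degree is at least $s-4\ge2r-3$, so it is an admissible exception. Lemma~\ref{assembly} now proves (a). It also proves (b) when there is a $2$-block.

If there is no $2$-block, then there is no exception, and~\eqref{degree} is strict at an end of the path. So (b) follows from the second part of Lemma~\ref{assembly}. \qed

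\section{Splittings with an odd number of empires}
\label{odd}

In this section, we prove Proposition~\ref{exist} for odd $n\ge4r+3$. Write $n=2u+3$, so that $u\ge2r$. We arrange the empires in $u$ pairs and leave three empires $\omega_0,\omega_1,\omega_2$ unpaired. The new task is to draw all edges at these three empires using exactly $r$ vertices for each.

\subsection{Clusters}

A \emph{sheet} of a pair $X$ is the graph $K_{2,3}$ with parts $X$ and $\{\omega_0,\omega_1,\omega_2\}$, drawn on the sphere. We choose its face $(x,\omega_1,x',\omega_2)$ as an $X$-port. In the other two faces we mark the diagonals $\omega_0\omega_1$ and $\omega_0\omega_2$.

For one distinguished pair $X_0=\{x,x'\}$ we use a different sheet. It is the toroidal $K_5$ of Section~\ref{three}, with vertices $0,1,2,3,4$ labelled $x,\omega_1,\omega_2,x',\omega_0$ respectively. We choose $f_0$ as an $X_0$-port, and mark the diagonal $\omega_0\omega_1$ in $f_1$ and the diagonal $\omega_0\omega_2$ in $f_4$. This sheet also carries the edge $xx'$ and the three edges $\omega_i\omega_j$.

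\begin{lemma}
\label{cluster}
Let $k\ge3$ be odd, or let $k=4$. Then the sheets of any $k$ pairs can be reglued into a connected orientable splitting of excess $0$ which retains their ports. Each $\omega_i$ has size $1$ in it if $k$ is odd, and size $2$ if $k=4$.
\end{lemma}

\begin{proof}
We follow the usual construction of a branched covering. Orient the sheets, number them $1,\dots,k$, and cut them along the marked diagonals. Let $\alpha_1,\alpha_2$ be permutations of $\{1,\dots,k\}$. For $i=1,2$, glue the left side of the cut $\omega_0\omega_i$ on sheet $j$ to the right side of the same cut on sheet $\alpha_i(j)$, where the sides are seen from $\omega_0$.

The surface is oriented, and the halves of the cut faces combine into quadrilaterals. The vertices labelled $\omega_1$, $\omega_2$ and $\omega_0$ correspond to the cycles of $\alpha_1$, $\alpha_2$ and $\alpha_1\alpha_2$ respectively.

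If $k$ is odd, take $\alpha_1=\alpha_2$ to be a $k$-cycle. Then $\alpha_1\alpha_2$ is a $k$-cycle as well. If $k=4$, take $\alpha_1=(12)(34)$ and $\alpha_2=(13)(24)$. Then each of the three permutations has two cycles. In both cases $\alpha_1$ and $\alpha_2$ generate a transitive group, so the surface is connected.
\end{proof}

We call the splittings from Lemma~\ref{cluster} \emph{clusters}.

\begin{lemma}
\label{clusters}
Let $c\ge1$, $v\ge2c$ and $v\equiv c\pmod 2$. Then $v$ pairs can be distributed among clusters so that each $\omega_i$ has total size $c$.
\end{lemma}

\begin{proof}
If $c$ is odd, take $(c-1)/2$ clusters of four pairs and one cluster of $v-2c+2$ pairs. If $c$ is even and $v=2c$, take $c/2$ clusters of four pairs. If $c$ is even and $v>2c$, take $(c-2)/2$ clusters of four pairs, one of three pairs, and one of $v-2c+1$ pairs. In the first and third cases, the number of pairs in the last cluster is odd and at least $3$.
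\end{proof}

\subsection{Proof of Proposition~\ref{exist} for odd $n\ge 4r+3$}

We begin by arranging the parity required in Lemma~\ref{clusters}. If $u\equiv r\pmod2$, put $v=u$ and $c=r$.

Otherwise $u\ge2r+1$, and we put $v=u-2$ and $c=r-1$. In this case we set aside two pairs $Y$ and $Z$, and include the following two components in the core.
\begin{itemize}
\item The toroidal $K_5$ with vertices $0,1,2,3,4$ labelled $y,z,\omega_0,y',z'$. We choose $f_0$ as a $Y$-port and $f_1$ as a $Z$-port.
\item The spherical $K_{2,4}$ with parts $\{\omega_1,\omega_2\}$ and $Y\cup Z$, the latter in the cyclic order $y,y',z,z'$. We choose the ports $(\omega_1,y,\omega_2,y')$ and $(\omega_1,z,\omega_2,z')$.
\end{itemize}
Together, these components contain one vertex of each $\omega_i$.

In both cases $v\ge 3$. Among the $v$ pairs that were not set aside, choose the distinguished pair $X_0$. Distribute the other $v-1$ of them among blocks, using the corresponding part of Lemma~\ref{partition}. We will also distribute all $v$ pairs among clusters, with the numbers of pairs given by Lemma~\ref{clusters}.

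The blocks, the clusters and the two components above (if present) form a core, since each $\omega_i$ has size $r$. Its excess is that of the blocks. The graph $Q$ does not depend on the distribution among clusters. In $Q$, the pair $X_0$ is adjacent to all other pairs, while $Y$ and $Z$ are adjacent to all pairs except each other.

Next we choose the clusters and a connecting set $F$. List the $v$ pairs starting with $X_0$. If there is only one cluster, any such list will do. Otherwise $v\ge6$, and the $v-1$ pairs other than $X_0$ induce a subgraph of $Q$ with minimum degree at least $v-4\ge(v-2)/2$. By Dirac's theorem, we can choose the list to be a path in $Q$.

Let the clusters be consecutive segments of the list, and put into $F$ the edges of the path between neighbouring segments. If $Y$ and $Z$ are present, add to $F$ the edge from $Y$ to the last pair of the list. The set $F$ is connecting. Indeed, the pairs of a segment are connected in $\Gamma$ through their cluster, every block has a port, and $Y$ and $Z$ have ports in both of their components. Since every segment contains at least three pairs, $F$ is a matching that does not cover $X_0$.

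It remains to check~\eqref{degree}. By (B2) and (B3), we have the following bounds.
$$
\begin{array}{l|c|l}
\text{pair}&\ \ell\ &\text{lower bound for the degree in }Q-F\\ \hline
X_0&0&u-1\ge2r-1\\
Y,\ Z\ \text{(if present)}&0&u-3\ge2r-2\\
A\text{ in the $2$-block (if present)}&0&u-3\ge2r-3\\
\text{any other pair}&1&u-4\ge2r-4
\end{array}
$$
Thus the pair $A$ of the $2$-block is the only possible exception, and it is an admissible one. Lemma~\ref{assembly} proves (a), and also (b) when there is a $2$-block. If there is none, then (b) follows from the second part of that lemma, as~\eqref{degree} is strict for $X_0$. \qed

\section{The sphere, the torus and the Klein bottle}
\label{small}

In this section, we prove Proposition~\ref{sphere} and the remaining case $n=4r+1$ of Proposition~\ref{exist}.

\subsection{Proof of Proposition~\ref{sphere}}

Assume first that $r\ge3$, and arrange the empires in $s=2r$ pairs. If $r$ is even, distribute them among $4$-blocks. If $r$ is odd, use two $3$-blocks, and $4$-blocks for the remaining pairs. In both cases the core consists of at least two blocks, all of them spheres, and $\ell=1$ for every pair.

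Divide the pairs of each block into three groups. These are $\{A\}$, $\{B,D\}$, $\{C\}$ for a $4$-block, and $\{A\}$, $\{B\}$, $\{C\}$ for a $3$-block. List all groups by running three times through the blocks in a fixed order, taking a new group from a block at every visit. As there are at least two blocks, we can make both the first and the last group of the form $\{A\}$.

Neighbouring groups come from different blocks, so the list gives a Hamiltonian path in $Q$ which contains all the edges $BD$. Let $F$ consist of the other edges of this path. Leave $F$ unoriented, and give $Q-F$ a balanced orientation. Then $\Gamma$ is a tree: it is the path, with each edge $BD$ subdivided by its $4$-block, and with the $3$-blocks attached as leaves.

The pairs $B$ and $C$ of a $3$-block have degree $s-2$ in $Q$ and are incident to two edges of $F$. Every other pair has degree $s-3$ and is incident to at least one edge of $F$. Hence all degrees in $Q-F$ are at most $2r-4$, and $d^-(X)\le r-2$ for all $X$. By Lemma~\ref{completion}, the completion is a sphere with all sizes at most $r$.

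For $r=2$, take the cube with vertices $1,\dots,8$, where $i$ is adjacent to $j+4$ for distinct $i,j\in\{1,2,3,4\}$. Perform the following insertions, row by row:
$$
\begin{array}{llll}
8:(7,4,5,2),&6:(8,5,2,7),&7:(5,2,6,8),&4:(8,6,2,7),\\
3:(4,2,7,8),&1:(3,5,4,6),&5:(1,4,6,3),&2:(1,6,3,8).
\end{array}
$$
The first, sixth and eighth insertions use faces of the cube, and the others use faces created earlier. They add one vertex to every empire and draw the $16$ missing edges of $K_8$. \qed

\subsection{Proof of Proposition~\ref{exist} for $n=4r+1$}

We construct splittings of excess $0$ on the torus and on the Klein bottle. The empires are the elements of $\Z_n$.

\subsubsection{The torus}
Draw $r$ parallel non-contractible circles $C_0,\dots,C_{r-1}$ on the torus, and put $C_r=C_0$. Place $n$ vertices on each circle, labelled by $\Z_n$ in cyclic order. For $0\le j<r$, connect the vertex $i$ of $C_j$ to the vertices $i+2j+1$ and $i+2j+2$ of $C_{j+1}$. These edges form a zigzag that cuts the annulus between the two circles into triangles. After the circles are erased, the triangles combine into quadrilaterals. Each of the differences $1,\dots,2r$ is used in exactly one annulus, so we have a splitting of $K_n$ with all sizes equal to $r$.

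\subsubsection{The Klein bottle for $r\ge3$}
We first build a splitting on the sphere in $n$ stages $h=0,\dots,n-1$. Stage $h$ starts from two vertices labelled $h$ and $h+1$. It adds $r-1$ vertices labelled
$$
h+3,\ h+6,\ h+8,\ h+10,\ \dots,\ h+2r
$$
(only the first two if $r=3$), placed side by side in this order, each adjacent to both $h$ and $h+1$. Then it performs the insertion
$$
h+2:(h+3,\,h,\,h+6,\,h+1).
$$
This creates a face with opposite corners $h+1$ and $h+2$, and the next stage is carried out inside that face, starting from these corners. Stage $0$ starts from two isolated vertices $0$ and $1$ on the sphere.

Each stage draws one edge with each of the differences $1,\dots,2r$, and the stages are translates of one another. Hence we obtain a splitting of $K_n$ of excess $0$. The empires $0$ and $1$ have size $r+1$, and all others have size $r$.

Stage $0$ leaves at least one face with the initial vertices $0$ and $1$ at opposite corners. The last stage creates a face with two other vertices $0$ and $1$ at opposite corners. Splicing these two faces in the non-orientable way gives the required splitting.

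\subsubsection{The Klein bottle for $r=2$}
Take two copies of $K_4$ on the projective plane, labelled $1,2,3,4$ and $5,6,7,8$, and the cycle $(1,5,2,6)$ on a sphere. Splice one face of the sphere with $(1,3,2,4)$ along the diagonal $12$, so that $(1,3,2,5)$ becomes a face. Splice the other face with $(5,7,6,8)$ along the diagonal $56$. We get a Klein bottle with eight vertices and $16$ edges. Now perform the following insertions, row by row:
$$
\begin{array}{llll}
0:(1,3,2,5),&8:(3,1,0,2),&5:(3,8,0,2),&4:(8,0,5,3),\\
0:(4,5,3,8),&7:(0,5,4,8),&6:(0,5,4,7),&3:(6,4,7,0),\\
1:(7,4,8,0),&2:(7,1,8,0).&&
\end{array}
$$
They draw the $20$ missing edges of $K_9$ and bring every empire to size $2$. \qed

\medskip

This completes the proofs of Propositions~\ref{exist} and~\ref{sphere}, and hence of Theorem~\ref{main}.

\section{Further results and remarks}
\label{further}

\subsection{The genus of $n$ mutually adjacent empires}

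The edge count in the proof of Lemma~\ref{upper} shows that $n\ge3$ mutually adjacent empires satisfy~\eqref{euler}. Together with Proposition~\ref{exist}, this gives the following.

\begin{cor}
Let $r\ge2$ and $n\ge4r+1$. The least genus of a surface carrying an even $r$-pire graph with $n$ mutually adjacent empires is
$$
1+\left\lceil\frac{n(n-4r-1)}8\right\rceil
\qquad\text{and}\qquad
2+\left\lceil\frac{n(n-4r-1)}4\right\rceil
$$
in the orientable and the non-orientable case, respectively.
\end{cor}

For $r=1$ and $n\ge5$, the same formulas are proved in~\cite[Theorems 1.2 and 1.3]{L+}, with two exceptions: $n=6$ in the orientable case and $n=5$ in the non-orientable case.

\subsection{Example}

Let $r=2$, and let $S$ be the orientable surface of genus $3$. Then $N(S,2)=10$. The core consists of a $3$-block on pairs $A,B,C$ and a toroidal $2$-block on pairs $D,E$, with ports for $A$ and $D$. The graph $Q$ consists of the edge $BC$ and the six edges between $\{A,B,C\}$ and $\{D,E\}$.

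Only $D$ has $\ell=0$, so we direct a single edge, say $CD$, towards $D$. The other six edges form a connected graph on the five pairs with two independent cycles. The completion is therefore the torus with two more handles. It has $20$ vertices, $45$ edges and $21$ faces, namely $19$ quadrilaterals, one hexagon and one octagon. Its ten empires are mutually adjacent.

\end{document}
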